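\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[L\'evy walks from Darcy's law]{L\'evy walks from Darcy's law: limit theorems and governing equations in a frozen random network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy walk consists of independent flights, whereas a tracer in fractured rock moves through a frozen medium, in a flow that depends on all of that medium. We derive the first model from the second. The medium is a random network of straight conduits on $\Z^d$, $d\ge3$, whose lengths have tail index $\beta$, and the flow obeys Darcy's law. For $\beta\in(0,1)$ the rescaled tracer converges to the ballistic L\'evy walk limit. For $\beta\in(1,2)$ its fluctuations converge in the $M_1$ topology to a multivariate $\beta$-stable process. Both limits hold for the law of the tracer in a fixed network, in probability over the network. The distribution of the flight velocities is explicit. This yields the fractional material derivative equation and the fractional advection-dispersion equation as consequences of the flow equation.
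\end{abstract}

\maketitle

\section{Introduction}

A L\'evy walk is a continuous path made of straight flights with i.i.d.\ durations and velocities, the durations having a power tail of index $\beta$. Recorded only at its turning points, it is a continuous time random walk (CTRW) with coupled jumps and waiting times. The model goes back to Shlesinger, Klafter and Wong \cite{SKW}, and it is now a standard description of superdiffusive transport, see \cite{ZDK}.

Its scaling limits were determined by Magdziarz, Scheffler, Straka and Zebrowski \cite{MSSZ} for unit speed; for random speeds see \cite{WTW}. If $\beta\in(0,1)$, the limit is continuous and ballistic, and it is governed by the fractional material derivatives of \cite{SM}. If $\beta\in(1,2)$, the limit is a stable process.

These results assume that the flights are independent. In a real material the flights are dictated by one fixed sample of the medium, so the assumption needs to be justified. Transport in fractured rock is a principal example. Random walk models of flow through pipe networks go back to Saffman \cite{Saffman}. The CTRW was applied to fracture networks by Berkowitz and Scher \cite{BS}, and the multivariate fractional advection-dispersion equation was proposed in \cite{MBB}. Reeves, Benson, Meerschaert and Scheffler \cite{RBMS} simulated transport in networks with power law fracture lengths and found plumes resembling operator stable densities; see also \cite{HDHK}. This literature rests on simulation or on postulated independence. We know of no theorem that derives a L\'evy walk, or either fractional equation, from the flow equation in a random medium.

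Freezing the disorder can change the answer. A walker among fixed points on the line has a Gaussian limit as soon as the gaps have finite mean, even if their variance is infinite \cite{BCLL}. The closest positive results are those of Crawford and Sly \cite{CS} and Berger and Tokushige \cite{BT}, who proved almost sure stable limits for simple random walk on long-range percolation. That walk is reversible, its jumps are instantaneous, and its transition probabilities are local functions of the medium. It crosses a long bond back and forth, so it does not converge in the Skorokhod topologies.

In this paper we regard the bonds of long-range percolation on $\Z^d$, $d\ge3$, as conduits, solve Darcy's law in the resulting network, and release a tracer $W$ which moves along the conduits at finite speed. The main results, Theorem \ref{th:limit} and its Corollaries \ref{cor:ball} and \ref{cor:stable}, say that both regimes of \cite{MSSZ} occur in a typical fixed network:
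\begin{align*}
c^{-1}W(ct)&\to\text{ballistic L\'evy walk limit}, &&\beta\in(0,1),\\
c^{-1/\beta}\bigl(W(ct)-ctv\bigr)&\to\text{multivariate $\beta$-stable process}, &&\beta\in(1,2).
\end{align*}
No smallness is assumed for the density or the permeability of the conduits. The model is idealized in that a conduit exchanges fluid only at its ends, and we do not treat $d=2$ or $\beta=1$.

The tracer is not reversible, and each of its jump rates depends on the entire network. Two things have to be proved. The first is that long flights occur as a Poisson process. We compare the past of a tracer entering a long conduit with the past of a typical tracer, in the spirit of the theory of hitting and return times \cite{HSV,Zw}, and we use a second tracer in the same network as in \cite{BolSz}. The key estimate bounds the relative entropy between path laws by the energy of the change in the flow caused by one conduit. The second is that, for $\beta>1$, the short flights average out on the scale $c^{1/\beta}$. This requires quantitative homogenization of the flow. We follow the scheme of Gloria and Otto \cite{GO}, replacing pointwise Green function bounds by level set bounds and mass transport. For quantitative homogenization of other long-range models see \cite{CCKW,BD}.

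Section 2 constructs the flow and the tracer. Section 3 states the assumptions on the conduits and draws their consequences for the flow. The limit theorems are proved in Section 4, and the governing equations are obtained in Section 5.

\section{The model}

Fix $d\ge3$, a unit vector $\xi\in\R^d$, a constant $\kappa>0$ and a continuous even function $K:S^{d-1}\to(0,\infty)$. Write $\theta_z=z/|z|$. Let $p:\Z^d\setminus\{0\}\to[0,1]$ be even and summable, with $p(z)=1$ for $|z|=1$. Each bond $e=\{x,y\}$ of $\Z^d$, of length $|e|=|y-x|$, is open ($\omega_e=1$) with probability $p_e=p(y-x)$, and closed ($\omega_e=0$) otherwise, independently of the other bonds. An open bond is a straight conduit with unit cross-section and permeability $K(\theta_{y-x})$. The conductance of $e$ is therefore
\[
c(x,y)=c_e=\omega_e\gamma_e,\qquad \gamma_e=K(\theta_{y-x})/|e|.
\]
The sites are well mixed cells of unit volume. The bonds of length one represent the rock matrix, and the longer ones the fractures.

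Let $-h$ be the hydraulic head, and let $g(x,y)=h(y)-h(x)$. \emph{Darcy's law} with mean gradient $\xi$ determines the flux $j$ through
\begin{equation}\label{eq:darcy}
j(x,y)=c(x,y)g(x,y),\qquad \sum_y j(x,y)=0,\qquad \E g(x,y)=\ip\xi{y-x}.
\end{equation}
We use the usual solution of homogenization theory, which is constructed below. The tracer follows the flux and is also subject to molecular diffusion of strength $\kappa$. For an open bond put
\begin{equation}\label{eq:rates}
q(x,y)=c(x,y)\bigl(g(x,y)^++\kappa\bigr),\qquad \tau(x,y)=\frac{|y-x|}{q(x,y)+q(y,x)},
\end{equation}
and put $q=0$ on closed bonds. Thus $q(x,y)-q(y,x)=j(x,y)$, and the transit time $\tau$ is the volume of the conduit divided by the rate at which its content is exchanged.

Let $S$ be the Markov chain with rates $q$ and $S(0)=0$, and let
\[
T(s)=s+\sum_{s'\le s}\tau\bigl(S(s'-),S(s')\bigr),
\]
where the sum runs over the jump times. The \emph{tracer} is the continuous path $W$ with $W(T(s))=S(s)$ which is linear on each interval $[T(s-),T(s)]$. It rests in a cell for an exponential time and then crosses a conduit at constant speed. So $W$ is an interpolated CTRW as in \cite{MSSZ}, except that its steps are dependent.

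We write $P^\omega_x$, $E^\omega_x$ for the chain started at $x$ in the network $\omega$. The symbol $\E$ averages over the network as well, and $\|\cdot\|_m$ is the corresponding $L^m$ norm. The norm of $\ell^m(\Z^d)$ is $|\cdot|_m$. A superscript $e$ means that a quantity is evaluated after the bond $e$ has been declared open. If $e=\{0,z\}$ and $p(z)>0$, then $\E_zF=\E F^e$ is the expectation of $F$ given that $e$ is open. A \emph{stationary field} $F(x)$ is a function of the network seen from $x$. We often use \emph{mass transport}: $\E\sum_yF(0,y)=\E\sum_yF(y,0)$ for stationary $F\ge0$. Constants in $\lesssim$ may depend on the model and on fixed exponents and time horizons.

Orient each bond $e=(x,y)$ arbitrarily, and put
\[
\nabla_eu=u(y)-u(x),\qquad \En(u)=\sum_ec_e(\nabla_eu)^2,\qquad \mathcal Lu(x)=\sum_yc(x,y)\bigl(u(x)-u(y)\bigr).
\]
For $\mu\in(0,1]$ let $G$ be the minimal Green function of $\mu+\mathcal L$. It is symmetric and nonnegative, and $\sum_yG(x,y)\le1/\mu$. The field $f(x)=\sum_yc(x,y)\ip\xi{y-x}$ is bounded by a multiple of the degree of $x$, which has all moments. By Jensen's inequality and mass transport, so has $\varphi_\mu=Gf$. With $g_\mu(x,y)=\ip\xi{y-x}+\varphi_\mu(y)-\varphi_\mu(x)$ we have
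\begin{equation}\label{eq:massive}
\sum_yc(x,y)g_\mu(x,y)=\mu\varphi_\mu(x),\qquad \E\varphi_\mu=0 .
\end{equation}
All estimates below are uniform in $\mu$.

\begin{lemma}\label{lem:green}
For $t>0$ we have $\En(G(x,\cdot)\wedge t)\le t$ and $\#\{y:G(x,y)\ge t\}\lesssim t^{-3}$. In particular $G\lesssim1$.
\end{lemma}

\begin{proof}
Test $(\mu+\mathcal L)G(x,\cdot)=\delta_x$ with $G(x,\cdot)\wedge t$ to get the first bound. All bonds of length one are open and $d\ge3$, so the Sobolev inequality gives $|G(x,\cdot)\wedge t|_6^2\lesssim t$. This implies the second bound.
\end{proof}

For $e=(x,y)$ let $\Gamma_e=G(\cdot,y)-G(\cdot,x)$ and $R_e=\nabla_e\Gamma_e$. Then $\En(\Gamma_e)\le R_e\lesssim1$. Opening a closed bond $e$ is a rank one perturbation of $\mathcal L$, and the resolvent identity gives
\begin{equation}\label{eq:open}
\Gamma_e^e=\frac{\Gamma_e}{1+\gamma_eR_e},\qquad g^e_\mu(e)=\frac{g_\mu(e)}{1+\gamma_eR_e},\qquad \varphi^e_\mu-\varphi_\mu=-\gamma_e\,g^e_\mu(e)\,\Gamma_e .
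\end{equation}
For antisymmetric $\Theta$ write $\dv\Theta(x)=\sum_y\Theta(x,y)$.

\begin{lemma}\label{lem:div}
Let $F$ be a stationary field with $\Var\sum_xw(x)F(x)\le B|w|_2^2$ for all finitely supported $w$. Then $F-\E F=\dv\Theta$, where $\Theta$ is stationary, antisymmetric, carried by the bonds of length one, and $\E\sum_y\Theta(0,y)^2\lesssim B$.
\end{lemma}

\begin{proof}
The spectral measure of $F-\E F$ has a density bounded by $B$ with respect to normalized Lebesgue measure on $[-\pi,\pi]^d$. Take $\Theta=\nabla\Delta^{-1}(F-\E F)$, where $\Delta$ is the lattice Laplacian. The multiplier of $\nabla\Delta^{-1}$ is $O(1/|k|)$, which is square integrable since $d\ge3$.
\end{proof}

The next result constructs the flow. It also shows that a long conduit with direction $\theta$ carries approximately the flux
\[
\sigma(\theta)=K(\theta)\ip\xi\theta .
\]

\begin{prop}\label{prop:flow}
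As $\mu\downarrow0$, each $g_\mu(x,y)$ converges in $L^2$, and the limit $g$ solves \eqref{eq:darcy}. For $e=\{0,z\}$ with $p(z)>0$ the following hold.
\begin{enumerate}
\item As $|z|\to\infty$, both $q^e(0,z)-\sigma(\theta_z)^+$ and $q^e(z,0)-\sigma(\theta_z)^-$ tend to $0$ in $L^2$. In particular these rates are bounded in $L^2$.
\item The energy $J_e=\sum_{x,y}c(x,y)\bigl(g^e(x,y)-g(x,y)\bigr)^2$ satisfies $\E J_e\lesssim1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal D(F)=\frac12\E\sum_yc(0,y)(F(y)-F(0))^2$. The field $f$ is centred. By independence of the bonds, it satisfies the hypothesis of Lemma \ref{lem:div} with $B\lesssim\sum_zp(z)$. Hence
\[
\mu\E\varphi_\mu^2+\mathcal D(\varphi_\mu)=\E[f\varphi_\mu]\lesssim\mathcal D(\varphi_\mu)^{1/2},
\]
and $\E[f\varphi_\mu]$ is bounded. Let $\varrho$ be the spectral measure of $f$ for the self-adjoint operator that $\mathcal L$ induces on stationary fields. We have shown that $\int t^{-1}\varrho(dt)<\infty$. As in \cite{KV}, dominated convergence gives $\mu\E\varphi_\mu^2\to0$ and $\mathcal D(\varphi_\mu-\varphi_{\mu'})\to0$ as $\mu,\mu'\to0$. So $g_\mu$ converges, and \eqref{eq:darcy} follows from \eqref{eq:massive}.

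Summing $g-g_\mu$ along a lattice path gives $\|g(0,z)-\ip\xi z\|_2\le2\|\varphi_\mu\|_2+\eps_\mu|z|$, where $\eps_\mu\to0$ as $\mu\to0$. So the left side is $o(|z|)$. Now let $\mu\to0$ in \eqref{eq:open} along a sequence for which $g_\mu$ converges almost surely. Then $g^e_\mu$ converges too, because $p_e>0$. Using Fatou's lemma for $J_e$, we get
\begin{equation}\label{eq:open0}
|g^e(e)-g(e)|\lesssim|g(e)|/|e|,\qquad J_e\lesssim g(e)^2/|e|^2 .
\end{equation}
These bounds are trivial if $e$ is already open. They imply (1) and (2).
\end{proof}

Let $\hat S$ be the chain with the transposed rates $\hat q(x,y)=q(y,x)$, and write $\hat P^\omega_x$, $\hat E^\omega_x$ for its law.

\begin{lemma}\label{lem:chain}
Almost surely $S$ and $\hat S$ do not explode, and each is the time reversal of the other with respect to counting measure. The network seen from either chain is a stationary process. The transition matrices at time $s$ are doubly stochastic, with entries $\lesssim s^{-3/2}$.
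\end{lemma}

\begin{proof}
By \eqref{eq:darcy} the two chains have the same total rate at each site. So a finite path has the same weight for $S$ as its reversal has for $\hat S$. In particular the minimal transition matrices have column sums at most one. By mass transport, the mean number of jumps up to time $s$ is at most $s\sum_zp(z)\E_zq(0,z)<\infty$. Hence there is no explosion, the matrices are doubly stochastic, and mass transport gives stationarity.

For finitely supported $u$, the equality of the total rates gives
\[
-2\sum_{x,y}u(x)q(x,y)\bigl(u(y)-u(x)\bigr)=\sum_{x,y}q(x,y)\bigl(u(y)-u(x)\bigr)^2\ge2\kappa\,\En(u).
\]
Moreover $|u|_2^{2+4/d}\lesssim\En(u)|u|_1^{4/d}$. By Nash's argument \cite{Nash}, the semigroup killed outside a finite set has norm $\lesssim s^{-d/4}$ from $\ell^1$ to $\ell^2$, and so has its transpose. Composing the two bounds and exhausting $\Z^d$, we find that the entries are $\lesssim1\wedge s^{-d/2}$.
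\end{proof}

\section{Distributional assumptions}

From now on $\beta\in(0,1)\cup(1,2)$. We assume that the conduits have power law lengths and an asymptotic distribution of orientations:
\begin{equation}\label{A1}
r^\beta\sum_{|z|>r}p(z)\,\delta_{\theta_z}\Longrightarrow\beta^{-1}\lambda\qquad\text{as }r\to\infty,
\end{equation}
where $\lambda$ is a finite measure on $S^{d-1}$ which is not concentrated on $\xi^\perp$. Put $a_n=n^{1/\beta}$ for real $n\ge1$. Then \eqref{A1} says that, away from the origin, $n\sum_zp(z)\delta_{z/a_n}$ converges to the measure $r^{-1-\beta}dr\,\lambda(d\theta)$ in polar coordinates.

If $\beta>1$, we also assume that not too many conduits are almost perpendicular to the gradient:
\begin{equation}\label{A2}
\sum\bigl\{p(z):|z|\ge r,\ 1+|\ip\xi z|\le\eta|z|\bigr\}\lesssim\eta\,r^{-\beta},\qquad r\ge1,\ \eta>0 .
\end{equation}
This holds if $p(z)\lesssim|z|^{-d-\beta}$. It also follows from \eqref{A1} if the fractures form finitely many parallel families, none perpendicular to $\xi$.

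The \emph{velocity measure} $\Lambda$ on $\R^d$ is defined by
\begin{equation}\label{eq:Lambda}
\int F(V)\,\Lambda(dV)=\int_{\{\sigma>0\}}F\bigl(\sigma(\theta)\theta\bigr)\,\sigma(\theta)^{1-\beta}\,\lambda(d\theta).
\end{equation}
It is nonzero and finite, since for $\beta>1$ we have $\lambda\{|\ip\xi\theta|<\eta\}\lesssim\eta$ by \eqref{A2}. The image of $\sigma(\theta)^+r^{-1-\beta}dr\,\lambda(d\theta)$ under the map $r\theta\mapsto(r\theta,r/\sigma(\theta))$ is
\begin{equation}\label{eq:nu}
\nu(dx,dt)=\int\delta_{tV}(dx)\,\Lambda(dV)\;t^{-1-\beta}dt .
\end{equation}
Let $(A,D)$ be the $\beta$-stable L\'evy process in $\R^d\times\R$ with L\'evy measure $\nu$ which is the sum of its jumps if $\beta<1$, and has mean zero if $\beta>1$.

In the rest of this section $\beta>1$. The transit time of a conduit $\{0,z\}$ is typically of order $\ell(z)=|z|^2/(1+|\ip\xi z|)$. Note that $|z|\le2\ell(z)$. Group the $z$ into dyadic classes with $|z|\asymp r$ and $1+|\ip\xi z|\asymp\eta'|z|$. By \eqref{A2} such a class has $p$-mass $\lesssim\eta'r^{-\beta}$, and $\ell\asymp r/\eta'$ on it. Summing first over $r$ and then over $\eta'$ gives
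\begin{gather}
\sum_{\ell(z)\le N}p(z)|z|\ell(z)\lesssim N^{2-\beta},\label{eq:sum1}\\
\sum\bigl\{p(z)|z|:\ell(z)>N,\ 1+|\ip\xi z|\le\eta|z|\bigr\}\lesssim\eta^{2-\beta}N^{1-\beta}.\label{eq:sum2}
\end{gather}
Next, $\sum_x(u(x+z)-u(x))^2\lesssim\min(|z|^2\En(u),|u|_2^2)$, and $\sum_zp(z)\min(|z|^2,r^2)\lesssim r^{2-\beta}$ for all $r>0$. Therefore
\begin{equation}\label{eq:interp}
\sum_ep_e(\nabla_eu)^2\lesssim\En(u)^{\beta/2}\,|u|_2^{2-\beta}.
\end{equation}

For a function $F$ of the network and $0<p_e<1$, let $\partial_eF$ be its value with $e$ open minus its value with $e$ closed. For the other bonds put $\partial_eF=0$. For $m\ge2$ and $F\in L^m$,
\begin{equation}\label{eq:ES}
\|F-\E F\|_m\lesssim\Bigl\|\sum_ep_e(\partial_eF)^2\Bigr\|_{m/2}^{1/2}+\Bigl(\sum_ep_e\E|\partial_eF|^m\Bigr)^{1/m}.
\end{equation}
Indeed, if the bonds are revealed one at a time, the martingale differences of $F$ are $(\omega_e-p_e)\E[\partial_eF\mid\mathcal F_{e-}]$. Now apply the Burkholder--Rosenthal inequality, and then the inequality $\|\sum_e\E[Z_e\mid\mathcal F_{e-}]\|_{m/2}\lesssim\|\sum_eZ_e\|_{m/2}$ for $Z_e\ge0$, both from \cite{Bur}.

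We write $\zeta_e=|g_\mu(e)|/|e|$ for the slope along $e$, whether $e$ is open or not.

\begin{prop}\label{prop:moments}
Let $\beta>1$. For every $m<\infty$ we have $\|\varphi_\mu\|_m\lesssim1$ and $\|\zeta_e\|_m\lesssim1$. Moreover
\begin{equation}\label{eq:cons}
\E_z|g(0,z)-\ip\xi z|\lesssim1,\qquad \E\sum_yc(0,y)\bigl(g(0,y)-g_\mu(0,y)\bigr)^2\lesssim\mu .
\end{equation}
\end{prop}

\begin{proof}
Write $\varphi=\varphi_\mu$ and $u=G(0,\cdot)$. Let $m$ be even with $(\beta-1)(m-2)>6$, and put $M_m=1+\max_{|z|=1}\|\varphi(z)-\varphi(0)\|_m<\infty$. Summing along a lattice path gives $\|\zeta_e\|_m\lesssim M_m$. So the stationary field $Z(x)=\sum_{e\ni x}p_e\zeta_e^m$ has mean $\lesssim M_m^m$.

We first show that $\|\varphi\|_m\lesssim M_m$. Since $1+\gamma_eR_e\asymp1$, \eqref{eq:open} gives $|\partial_e\varphi(0)|\lesssim\zeta_e|\nabla_eu|$, whether $e$ is open or closed. By mass transport and Lemma \ref{lem:green},
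\[
\sum_ep_e\E|\partial_e\varphi(0)|^m\lesssim\E\sum_xG(0,x)^mZ(x)=\E\Bigl[Z(0)\sum_xG(x,0)^m\Bigr]\lesssim M_m^m .
\]
For the other term in \eqref{eq:ES}, let $t_0$ be a constant bounding $G$, and let $t_k=2^{-k}t_0$. Then $u=\sum_{k\ge1}u_k$ with $u_k=u\wedge t_{k-1}-u\wedge t_k$. The function $u_k$ is at most $t_k$ and vanishes outside $\{u>t_k\}$. By Lemma \ref{lem:green}, $\En(u_k)\lesssim t_k$ and $|u_k|_2^2\lesssim t_k^{-1}$. So \eqref{eq:interp} gives $\sum_ep_e(\nabla_eu_k)^2\lesssim t_k^{\beta-1}$. By H\"older's inequality and $|\nabla_eu_k|\lesssim1$,
\[
\sum_ep_e\zeta_e^2(\nabla_eu_k)^2\lesssim t_k^{(\beta-1)(1-2/m)}\Bigl(\sum_{x:\,G(0,x)>t_k}Z(x)\Bigr)^{2/m}.
\]
By mass transport and Lemma \ref{lem:green}, the last sum has mean $\lesssim t_k^{-3}M_m^m$. Minkowski's inequality now yields
\[
\Bigl\|\sum_ep_e\zeta_e^2(\nabla_eu)^2\Bigr\|_{m/2}^{1/2}\lesssim M_m\sum_kt_k^{((\beta-1)(m-2)-6)/(2m)}\lesssim M_m .
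\]
This proves $\|\varphi\|_m\lesssim M_m$. As $|\partial_e\varphi(0)|\lesssim\zeta_e$, it also follows that $\E_z\varphi(0)^m\lesssim M_m^m$.

We close the estimate with the Caccioppoli inequality in probability of \cite{GO}. Multiply \eqref{eq:massive} at $x=0$ by $\varphi(0)^{m+1}$, take expectations and symmetrize. This gives
\[
\E\sum_yc(0,y)\,g_\mu(0,y)\bigl(\varphi(y)^{m+1}-\varphi(0)^{m+1}\bigr)\le0 .
\]
For even $m$ we have $(a^{m+1}-b^{m+1})/(a-b)\asymp a^m+b^m$. Hence, by Young's inequality and mass transport,
\[
\E\sum_yc(0,y)\bigl(\varphi(y)-\varphi(0)\bigr)^2\bigl(\varphi(y)^m+\varphi(0)^m\bigr)\lesssim\sum_zp(z)|z|\,\E_z\varphi(0)^m\lesssim M_m^m .
\]
Keeping only the terms with $|y|=1$, we get $M_{m+2}^{m+2}\lesssim M_m^m\le M_{m+2}^m$. So $M_m\lesssim1$, which proves the first two bounds.

By Fatou's lemma $\|g(0,z)-\ip\xi z\|_2\lesssim1$, and \eqref{eq:open0} gives the first part of \eqref{eq:cons}. For the second part, let $\mu'\to0$ in
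$\mathcal D(\varphi_\mu-\varphi_{\mu'})=\E[(\mu'\varphi_{\mu'}-\mu\varphi_\mu)(\varphi_\mu-\varphi_{\mu'})]\lesssim\mu+\mu'$.
\end{proof}

The following estimate controls the spatial fluctuations of the flux.

\begin{prop}\label{prop:flux}
Let $\beta>1$, $\eta>0$ and $1\le N\le1/\mu$. Let $\alpha$ be an odd function on $\Z^d$ with $|\alpha(z)|\le|z|\mathbf 1\{|z|\le N\}$. Then $F(x)=\sum_yc(x,y)g_\mu(x,y)\alpha(y-x)$ satisfies the hypothesis of Lemma \ref{lem:div} with
\[
B\lesssim N^{2-\beta}+\mu^{\beta/2-1-2\eta}.
\]
\end{prop}

\begin{proof}
For $e=(x,y)$ put $w_e=(w(x)+w(y))\alpha(y-x)$. Then
\[
Y:=\sum_xw(x)F(x)=\sum_ec_eg_\mu(e)w_e .
\]
Let $\rho=\sum_{e=(x,y)}c_ew_e(\delta_y-\delta_x)$ and $u=G\rho$. By \eqref{eq:open}, opening a closed bond $e$ adds $\gamma_eg^e_\mu(e)(w_e-\nabla_eu)$ to $Y$, and it divides $w_e-\nabla_eu$ by $1+\gamma_eR_e$. So $|\partial_eY|\lesssim\zeta_e(|w_e|+|\nabla_eu|)$ in every configuration. By \eqref{eq:ES} and Proposition \ref{prop:moments},
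\[
\Var Y\lesssim N^{2-\beta}|w|_2^2+\E\sum_ep_e\zeta_e^2(\nabla_eu)^2 .
\]
Testing $(\mu+\mathcal L)u=\rho$ with $u$ gives $\mu|u|_2^2+\En(u)\le\sum_ec_ew_e^2$. The right side has mean $\lesssim|w|_2^2$, since $\sum_zp(z)|z|<\infty$. By \eqref{eq:interp}, the bonds with $\zeta_e\le\mu^{-\eta}$ therefore contribute $\lesssim\mu^{\beta/2-1-2\eta}|w|_2^2$.

The other bonds contribute at most $2\E\sum_xu(x)^2Z(x)$, where now
\[
Z(x)=\sum_{e\ni x}p_e\zeta_e^2\,\mathbf 1\{\zeta_e>\mu^{-\eta}\}.
\]
By Proposition \ref{prop:moments}, $\E Z\lesssim\mu^{2+2d}$. We have $|\rho(x)|\lesssim\bar\rho(x):=\sum_{|y-x|\le N}(|w(x)|+|w(y)|)$, where $\bar\rho$ is deterministic and $|\bar\rho|_2\lesssim N^d|w|_2$. Also $u(x)^2\lesssim\mu^{-1}\sum_yG(x,y)\bar\rho(y)^2$. By mass transport, this contribution is $\lesssim\mu^{-2}|\bar\rho|_2^2\,\E Z\lesssim|w|_2^2$.
\end{proof}

\section{The limit theorem}

We say that functionals $Y_n$ of the tracer \emph{converge quenched} to $Y$ if, for every bounded continuous $F$, the random variable $E^\omega_0F(Y_n)$ tends in probability to the mean of $F(Y)$. Equivalently, every subsequence has a further subsequence along which the law of $Y_n$ under $P_0^\omega$ converges to that of $Y$ for almost every $\omega$. This implies convergence of the law averaged over networks.

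We begin with the long flights, for which we need a simple criterion.

\begin{lemma}\label{lem:slow}
Let $F_n$ be stationary fields with values in $[0,1]$. Suppose that $\E|E^\omega_0F_n(S(1))-F_n(0)|\to0$, or that the same holds for $\hat S$. Then $\E|F_n(y)-F_n(0)|\to0$ for every $y$.
\end{lemma}

\begin{proof}
By stationarity,
\[
\E\bigl(F_n(S(1))-F_n(0)\bigr)^2=2\,\E\bigl[F_n(0)\bigl(F_n(0)-E_0^\omega F_n(S(1))\bigr)\bigr]\to0 .
\]
Since $P_0^\omega(S(1)=y)>0$ almost surely, $F_n(y)-F_n(0)\to0$ in probability.
\end{proof}

\begin{prop}\label{prop:poisson}
As $n\to\infty$, the point process of the rescaled jumps $(s/n,\Delta S(s)/a_n)$ converges quenched, in the vague topology on $[0,\infty)\times(\R^d\setminus\{0\})$, to the Poisson process with intensity $dt\,\sigma(\theta)^+r^{-1-\beta}dr\,\lambda(d\theta)$.
\end{prop}

\begin{proof}
Fix a continuous $f\ge0$ with support in $[0,t_0]\times\{\delta\le|y|\le1/\delta\}$. Call a jump \emph{long} if its length is at least $\delta a_n$. By \eqref{A1} and Proposition \ref{prop:flow}, the long jumps of $S$ and of $\hat S$ have mean rate $O(1/n)$. Put
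\begin{align*}
U_t(x)&=E_x^\omega\exp\Bigl(-\sum_{s\le nt}f\bigl(s/n,\Delta S(s)/a_n\bigr)\Bigr),\\
b(t)&=\iint\bigl(1-e^{-f(t,r\theta)}\bigr)\sigma(\theta)^+r^{-1-\beta}\,dr\,\lambda(d\theta).
\end{align*}
It suffices to show that $U_{t_0}(0)\to\exp(-\int_0^{t_0}b)$ in $L^2$. Let $\Psi$ be either the constant $1$ or the field $U_{t_0}$, and let $m(t)=\E[\Psi(0)U_t(0)]$. We prove that
\begin{equation}\label{eq:goal}
m(t_0)=m(0)\exp\Bigl(-\int_0^{t_0}b(t)\,dt\Bigr)+o(1).
\end{equation}
The two choices of $\Psi$ then give the limits of the first two moments of $U_{t_0}(0)$.

\emph{Step 1: time reversal.} Define the stationary field
\[
H_t(x)=\hat E_x^\omega\Bigl[\exp\Bigl(-\sum_{s\le nt}f\bigl(t-s/n,-\Delta\hat S(s)/a_n\bigr)\Bigr)\Psi\bigl(\hat S(nt)\bigr)\Bigr].
\]
Moving the origin to $S(nt)$ by mass transport and reversing the path, we get $m(t)=\E H_t(0)$. The same operation, applied after Dynkin's formula, gives for almost every $t$
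\[
m'(t)=-n\sum_zp(z)\bigl(1-e^{-f(t,z/a_n)}\bigr)\,\E_z\bigl[q(0,z)H_t(0)\bigr].
\]
In particular $m$ is Lipschitz, uniformly in $n$. In the rest of the proof $e=\{0,z\}$, and all limits are uniform over $z$ with $|z|\ge\delta a_n$, $p(z)>0$ and $\ip\xi z\ge0$. We claim that for each fixed $t\in(0,t_0]$,
\begin{equation}\label{eq:claim}
\E H^e_t(0)-m(t)\to0 .
\end{equation}
Given this, Proposition \ref{prop:flow}(1) and \eqref{A1} show that $m'(t)+b(t)m(t)\to0$ boundedly. Then \eqref{eq:goal} follows by integration. So it remains to prove \eqref{eq:claim}. Fix $R\ge1$ and put $t'=t-R/n$.

\emph{Step 2: the starting point is forgotten.} Delete the first unit of time from a path of $S$ and shift the rest. The sum defining $U_{t_0}$ then changes in two ways. The time argument of $f$ moves by $1/n$, and the long jumps in two intervals of unit length are lost or gained. Both changes tend to $0$ in mean. So Lemma \ref{lem:slow} applies to $\Psi$, and by stationarity $\E|\Psi(\hat S(nt'+1))-\Psi(\hat S(nt'))|\to0$. With this, the same argument for $\hat S$ shows that Lemma \ref{lem:slow} applies to $H_{t'}$. Hence
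\begin{equation}\label{eq:flat}
\E|H_{t'}(y)-H_{t'}(0)|\to0\qquad\text{for every }y .
\end{equation}

\emph{Step 3: tightness up to time $R$.} We use a standard bound, which follows from the likelihood ratio for jump processes and $a\log(a/b)-a+b\le(a-b)^2/b$. Let two chains with rates $q_1,q_2$ have the same initial law, and let $q_1$ vanish wherever $q_2$ does. Then the relative entropy of the first path law with respect to the second is at most
\begin{equation}\label{eq:entropy}
E_1\int\sum_y\frac{(q_1-q_2)^2}{q_2}\bigl(X(s),y\bigr)\,ds ,
\end{equation}
where $X$ is the first chain.

Let $B_M$ be the event that a path from $0$ leaves the ball of radius $M$ by time $R$. Consider the auxiliary rates $q_1(x,y)=\omega_{\{x,y\}}\hat q^e(x,y)$. Until it leaves the ball, the chain with rates $\hat q^e$ differs from the auxiliary chain only by a possible jump from $0$ to $z$. This jump has probability at most $Rq^e(z,0)$, which tends to $0$ in mean because $\ip\xi z\ge0$.

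Now compare the auxiliary chain with the chain with rates $q_2=\hat q$, stopping both at time $R$ or on leaving the ball. We have $\hat q\ge\kappa c$ and $|q_1-\hat q|\le c|g^e-g|$. So \eqref{eq:entropy} is at most $RJ_e/\kappa$, which has mean $\lesssim R$. We apply the entropy inequality to the joint laws of network and path. It shows that the mean probability of $B_M$ for the chain with rates $\hat q^e$ is
\begin{equation}\label{eq:tight}
\lesssim\frac{R}{\log\bigl(1/\E\hat P_0^\omega(B_M)\bigr)}+o(1).
\end{equation}
The first term does not depend on $n$ or $z$. It tends to $0$ as $M\to\infty$, since $\hat S$ does not explode.

\emph{Step 4: after time $R$ the conduit is not felt.} The quantity $H_t^e(0)$ is the expectation of a $[0,1]$-valued functional of a single path. This path starts at $0$, follows the rates $\hat q^e$ up to time $nt$, and then follows the rates $q^e$ for a further time $nt_0$. The second part accounts for $\Psi$, and the functional itself does not involve the network. Call the law of this path $Q_2$. Let $Q_1$ be the law obtained by using $\hat q$ and $q$ in place of $\hat q^e$ and $q^e$ after time $R$.

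By Lemma \ref{lem:chain}, under $Q_1$ the position at a time $s\ge R$ has point probabilities $\lesssim(s\wedge nt)^{-3/2}$. Moreover
\[
\sum_{x,y}\frac{(q-q^e)^2}{q^e}(x,y)\le\kappa^{-1}J_e+q^e(0,z)+q^e(z,0),
\]
and the right side has bounded mean by Proposition \ref{prop:flow}. By \eqref{eq:entropy}, the relative entropy of $Q_1$ with respect to $Q_2$ has mean $\lesssim R^{-1/2}+n^{-1/2}$. By Pinsker's inequality, their total variation distance has mean $\lesssim R^{-1/4}+n^{-1/4}$.

Let $\pi$ be the common law of the position at time $R$. By \eqref{eq:tight}, the mean probability of a long jump before time $R$ tends to $0$. Hence the Markov property of $Q_1$ at time $R$ gives
\[
\E\Bigl|H_t^e(0)-\sum_y\pi(y)H_{t'}(y)\Bigr|\lesssim R^{-1/4}+o(1).
\]
By \eqref{eq:tight} and \eqref{eq:flat}, the sum has expectation $m(t')+o(1)=m(t)+o(1)$. Letting $R\to\infty$ proves \eqref{eq:claim}.
\end{proof}

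We turn to the short flights. The next lemma is a version of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}; for the role of such bounds in incompressible random flows see \cite{KT}.

\begin{lemma}\label{lem:LZ}
Let $\Theta$ be stationary, antisymmetric and carried by the open bonds. Then
\[
\E\sup_{s\le n}\Bigl(\int_0^s\dv\Theta(S(s'))\,ds'\Bigr)^2\lesssim n\,\E\sum_y\frac{\Theta(0,y)^2}{q(0,y)+q(y,0)} .
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite, and put $\alpha=\Theta/(q+\hat q)$. Let $M$ be the compensated sum of $\alpha$ over the jumps of $S$. Let $\hat M$ be the same object for the reversed path $S(n-\cdot)$, which has the rates $\hat q$. By Lemma \ref{lem:chain} both are martingales, and their second moments at time $n$ are bounded by the right side. Since $\alpha$ is antisymmetric, the jumps cancel in $M(s)+\hat M(n)-\hat M(n-s)$ whenever $s$ is not a jump time. What remains is $-\int_0^s\dv\Theta(S(s'))ds'$. Now apply Doob's inequality.
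\end{proof}

A jump of $S$ from $x$ to $y$ produces the jump $(z,\tau)=(y-x,\tau(x,y))$ of $(S,T)$.

\begin{lemma}\label{lem:short}
Let $\beta>1$ and $\eps,t>0$. Let $\chi:\Z^d\to[0,1]$ be even and vanish where $\ell(z)>\eps a_n$. Let $Y(s)$ be the sum of $\chi(z)(z,\tau)$ over the jumps up to time $s$. Then as $n\to\infty$, uniformly in $\chi$,
\[
a_n^{-1}\,\E\sup_{s\le nt}|Y(s)-\E Y(s)|\lesssim\eps^{1-\beta/2}+o(1).
\]
\end{lemma}

\begin{proof}
Let $N=2\eps a_n$, so that $\chi(z)=0$ for $|z|>N$, and note that $nN^{2-\beta}\asymp\eps^{2-\beta}a_n^2$. Let $\alpha(x,y)$ be one coordinate of $\chi(z)(z,\tau)$. By \eqref{eq:rates},
\[
\tau(0,z)\lesssim\ell(z)\bigl(1+|g(0,z)-\ip\xi z|\bigr),\qquad q\tau\le|z| .
\]
So \eqref{eq:cons}, \eqref{eq:sum1} and Proposition \ref{prop:flow}(1) give $\E\sum_yq(0,y)\alpha(0,y)^2\lesssim N^{2-\beta}$ for every coordinate.

The corresponding coordinate of $Y$ is a martingale plus the time integral of $\sum_y(q\alpha)(S,y)$. Split $q\alpha$ into its symmetric part $\Sigma$ and its antisymmetric part $\Theta$. Then
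\[
\frac{\Theta(x,y)^2}{q(x,y)+q(y,x)}\le(q\alpha^2)(x,y)+(q\alpha^2)(y,x).
\]
By Doob's inequality and Lemma \ref{lem:LZ}, the martingale and the integral of $\dv\Theta$ contribute $\lesssim(nN^{2-\beta})^{1/2}$. Both are centred. It remains to bound the integral of $F-\E F$ along $S$, where $F(x)=\sum_y\Sigma(x,y)$.

For the time coordinate, $\Sigma(x,y)=\frac12\chi(z)|z|\omega_{\{x,y\}}$. By independence of the bonds, $F$ satisfies the hypothesis of Lemma \ref{lem:div} with $B\lesssim N^{2-\beta}$. Since $q$ is bounded below on bonds of length one, Lemma \ref{lem:LZ} gives the same bound as before.

For the $i$-th space coordinate, $\Sigma(x,y)=\frac12\chi(z)z_i\,c(x,y)g(x,y)$. Replace $g$ by $g_\mu$ with $\mu=1/n$. By \eqref{eq:cons}, the Cauchy--Schwarz inequality and $\sum_zp(z)|z|<\infty$, this changes $F$ by $O(n^{-1/2})$ in $L^1$. So it changes the integral by $O(n^{1/2})=o(a_n)$. By Proposition \ref{prop:flux} and Lemmas \ref{lem:div} and \ref{lem:LZ}, the new integral contributes
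\[
\lesssim(nN^{2-\beta})^{1/2}+n^{1-\beta/4+\eta}.
\]
Since $1/\beta+\beta/4>1$, the last term is $o(a_n)$ when $\eta$ is small.
\end{proof}

For $\beta>1$, stationarity and symmetrization show that $\E(S(s),T(s))=s(\bar S,\bar T)$, where
\[
\bar S=\frac12\,\E\sum_yj(0,y)\,y,\qquad \bar T=1+\frac12\sum_zp(z)|z| .
\]
These are the mean Darcy flux and the pore volume per cell, and $v=\bar S/\bar T$ is the mean velocity. For $\beta<1$ no centring is needed, and we put $(\bar S,\bar T)=0$.

\begin{theorem}\label{th:limit}
Let $d\ge3$ and $\beta\in(0,1)\cup(1,2)$. Assume \eqref{A1}, and also \eqref{A2} if $\beta>1$. Then as $n\to\infty$,
\[
\Bigl\{a_n^{-1}\bigl(S(ns)-ns\bar S,\ T(ns)-ns\bar T\bigr)\Bigr\}_{s\ge0}
\]
converges quenched in the $J_1$ topology to the stable process $(A,D)$ with L\'evy measure \eqref{eq:nu}.
\end{theorem}

\begin{proof}
Let $\chi_\delta:\R^d\to[0,1]$ be continuous and even, with compact support in $\{\ip\xi y\neq0\}$, and equal to $1$ on $\{|y|\le1/\delta,\ |\ip\xi y|\ge\delta\}$. Split each jump $(z,\tau)/a_n$ into a main part with weight $\chi_\delta(z/a_n)$ and a remainder with weight $1-\chi_\delta(z/a_n)$. The term $ns$ in $T(ns)$ is $o(a_n)$ if $\beta<1$, and it is removed by the centring if $\beta>1$.

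Consider the main part. By Proposition \ref{prop:flow}(1), the mean number of its jumps up to time $nt$ with $\bigl|\tau|\sigma(\theta_z)|/|z|-1\bigr|>\eta$ tends to $0$, for all $t,\eta>0$. So we may replace $\tau$ by $|z|/|\sigma(\theta_z)|$. Summation of finitely many points with distinct times is continuous in $J_1$. By Proposition \ref{prop:poisson} and \eqref{eq:nu}, the main part therefore converges quenched to the sum of $\chi_\delta(\Delta A)(\Delta A,\Delta D)$ over the jumps of $(A,D)$. Its mean converges to the mean of this sum, because $q\tau=|z|q/(q+\hat q)$ and Proposition \ref{prop:flow}(1) applies again. As $\delta\to0$, the limit, centred if $\beta>1$, tends to $(A,D)$ locally uniformly in probability.

It remains to show that the remainder, centred if $\beta>1$, tends to $0$ uniformly on $[0,nt]$ in probability, as $n\to\infty$ and then $\delta\to0$. By Markov's inequality we may average over the network.

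Case 1: $\beta<1$. Let $\mathcal R$ be the total variation of the remainder. Since $q\tau\le|z|$,
\[
\E[1\wedge\mathcal R]\lesssim n\sum_{z:\,\chi_\delta(z/a_n)<1}p(z)\min\bigl(\E_zq(0,z),\,|z|/a_n\bigr).
\]
The terms with $|z|\le\eps a_n$ contribute $\lesssim\eps^{1-\beta}$. So by \eqref{A1} and Proposition \ref{prop:flow}(1), the upper limit of the right side is at most the integral of $\min(\sigma(\theta)^+,r)\,r^{-1-\beta}dr\,\lambda(d\theta)$ over the set where $r\ge1/\delta$ or $r|\ip\xi\theta|\le\delta$. This tends to $0$ with $\delta$ by dominated convergence.

Case 2: $\beta>1$. Fix $\eps>0$. By Lemma \ref{lem:short}, the jumps with $\ell(z)\le\eps a_n$ contribute $\lesssim\eps^{1-\beta/2}+o(1)$ in mean. Any other jump of the remainder has $|z|>a_n/\delta$ or $|\ip\xi z|<\delta a_n$. In the second case, for large $n$,
\[
\frac{1+|\ip\xi z|}{|z|}=\Bigl(\frac{1+|\ip\xi z|}{\ell(z)}\Bigr)^{1/2}\le(2\delta/\eps)^{1/2}.
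\]
We have $\E_z[q\,(|z|+\tau)]\lesssim|z|$. By \eqref{A1} and \eqref{eq:sum2}, these jumps have mean total size $\lesssim\delta^{\beta-1}+\eps^{1-\beta}(\delta/\eps)^{1-\beta/2}$, and this bounds their centring too. Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

We now interpolate. For $\beta<1$, the \emph{L\'evy walk limit} $L$ is obtained from $(A,D)$ by the path map of \cite{MSSZ}. That is, $L(D(s))=A(s)$, and $L$ runs linearly from $A(s-)$ to $A(s)$ on $[D(s-),D(s)]$. It is Lipschitz with constant $\max K$.

\begin{cor}\label{cor:ball}
Let $d\ge3$ and $\beta\in(0,1)$, and assume \eqref{A1}. Then as $c\to\infty$, the rescaled tracer $\{c^{-1}W(ct)\}_{t\ge0}$ converges quenched, in the topology of locally uniform convergence, to the L\'evy walk limit $L$ with velocity measure \eqref{eq:Lambda}.
\end{cor}

\begin{proof}
Put $c=a_n$. By passing to subsequences and using the Skorokhod representation, we may assume that the paths in Theorem \ref{th:limit} converge in $J_1$. Then they also converge in the strong $M_1$ topology \cite[Chapter 12]{Whitt}. This means that, up to any continuity time of $(A,D)$, their completed graphs have parametrizations $(x_n,t_n,s_n)$ which converge uniformly to a parametrization $(x,t,s)$ of the completed graph of $(A,D)$. By construction $W(ct_n)/c=x_n$ and $L(t)=x$. Hence
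\[
|W(ct_n)/c-L(t_n)|\le|x_n-x|+(\max K)\,|t_n-t|\to0
\]
uniformly. Since $D$ is unbounded, the range of $t_n$ can be made to cover any compact interval.
\end{proof}

\begin{remark}
Suppose that the support of $\lambda$ does not meet $\xi^\perp$, and that $K(\theta)=1/|\ip\xi\theta|$ on it. Then $\Lambda$ is the restriction of $\lambda$ to the downstream hemisphere, and $L$ is exactly the unit speed process of \cite{MSSZ}. In general $L$ depends neither on $\kappa$ nor on the statistics of the short conduits.
\end{remark}

\begin{cor}\label{cor:stable}
Let $d\ge3$ and $\beta\in(1,2)$, and assume \eqref{A1} and \eqref{A2}. Then as $c\to\infty$, the process $\{c^{-1/\beta}(W(ct)-ctv)\}_{t\ge0}$ converges quenched in the strong $M_1$ topology to the $\beta$-stable process
\[
X(t)=A(t/\bar T)-vD(t/\bar T).
\]
\end{cor}

\begin{proof}
Put $c=n$, and take parametrizations as in the previous proof. Let $t_n^*=\bar Ts_n+(a_n/n)t_n$. Then $nt_n^*$ is the physical time, so $t_n^*$ is nondecreasing, and $W(nt_n^*)=ns_n\bar S+a_nx_n$. Since $\bar S=v\bar T$,
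\[
a_n^{-1}\bigl(W(nt_n^*)-nt_n^*v\bigr)=x_n-vt_n .
\]
So $(x_n-vt_n,t_n^*)$ parametrizes the graph of the rescaled tracer. As $a_n/n\to0$, it converges uniformly to $(x-vt,\bar Ts)$, which parametrizes the completed graph of $X$.
\end{proof}

\begin{remark}[The mixing measure]
The spectral measure of $X$ is in general not the orientation measure $\lambda$. Suppose that there are finitely many families of fractures, with downstream directions $\theta_i$. Then $X$ is a sum of independent one-sided stable motions along the vectors $\sigma(\theta_i)\theta_i-v$, because the rest of the plume keeps moving while the tracer is in a fracture. Fast fractures thus produce a leading tail and slow ones a trailing tail, with the same index.
\end{remark}

\section{The governing equation}

As in \cite{MSSZ}, equations are understood in the mild sense: the transform of the solution satisfies the corresponding transformed equation. We use the kernel $e^{-st+i\ip kx}$. The fractional material derivative $(\partial_t+\ip V{\nabla_x})^\beta$ then has the symbol $(s-i\ip kV)^\beta$, and the fractional directional derivative $\ip V{\nabla_x}^\beta$ has the symbol $(-i\ip kV)^\beta$. For unit speeds, equation \eqref{eq:gov1} below is the one found in \cite{MSSZ}, and \eqref{eq:gov2} is of the type proposed in \cite{MBB}. By Section 4 they describe the tracer in a fixed network, with the coefficients given by \eqref{eq:Lambda}.

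\begin{theorem}
If $\beta\in(0,1)$, the law $\rho_t$ of $L(t)$ satisfies
\begin{equation}\label{eq:gov1}
\int\bigl(\partial_t+\ip V{\nabla_x}\bigr)^\beta\rho_t\ \Lambda(dV)=\frac{t^{-\beta}}{\Gamma(1-\beta)}\int\delta_{tV}\,\Lambda(dV).
\end{equation}
If $\beta\in(1,2)$, the law $\rho_t$ of $vt+X(t)$ satisfies $\rho_0=\delta_0$ and
\begin{equation}\label{eq:gov2}
\partial_t\rho_t+\ip v{\nabla_x}\rho_t=\frac{\Gamma(-\beta)}{\bar T}\int\ip{V-v}{\nabla_x}^\beta\rho_t\ \Lambda(dV).
\end{equation}
\end{theorem}

\begin{proof}
Let $\beta<1$. By \eqref{eq:nu}, we have $\E e^{-sD(u)+i\ip k{A(u)}}=e^{-u\psi(k,s)}$ with
\[
\psi(k,s)=\frac{\Gamma(1-\beta)}\beta\int(s-i\ip kV)^\beta\,\Lambda(dV).
\]
The jump intervals of $D$ cover almost all of $[0,\infty)$. We sum over them and use the compensation formula:
\begin{align}
\int_0^\infty e^{-st}\,\E e^{i\ip k{L(t)}}dt
&=\frac1{\psi(k,s)}\iint\frac{1-e^{-(s-i\ip kV)t}}{s-i\ip kV}\,t^{-1-\beta}dt\,\Lambda(dV)\notag\\
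&=\frac{\int(s-i\ip kV)^{\beta-1}\Lambda(dV)}{\int(s-i\ip kV)^{\beta}\Lambda(dV)} .\label{eq:FLT}
\end{align}
The numerator is the transform of the right side of \eqref{eq:gov1}, which proves that equation.

For $\beta>1$ and real $a$ we have $\int_0^\infty(e^{iat}-1-iat)t^{-1-\beta}dt=\Gamma(-\beta)(-ia)^\beta$. Hence
\[
\E e^{i\ip k{X(t)}}=\exp\Bigl(\frac{t\,\Gamma(-\beta)}{\bar T}\int\bigl(-i\ip k{V-v}\bigr)^\beta\Lambda(dV)\Bigr),
\]
and \eqref{eq:gov2} follows by differentiating in $t$.
\end{proof}

\begin{example}
Take an isotropic network with $d=3$, $K=1$ and $p(z)=|z|^{-3-\beta}$. Then $\lambda$ is surface measure. The velocities $V=\ip\xi\theta\theta$ lie on the sphere which has the segment $[0,\xi]$ as a diameter. Under the normalized measure $\Lambda$, the component $\ip\xi V$ has the density $(1-\beta/2)x^{-\beta/2}$ on $(0,1)$.

Let $\beta<1$. Expanding \eqref{eq:FLT} to second order in $k$ shows that $L(t)/t$ has the same mean as $V$, and $1-\beta$ times its covariance. The limiting plume therefore drifts and spreads ballistically, with
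\[
\E L(t)=\frac{2-\beta}{4-\beta}\,t\,\xi,\qquad \Var\ip\xi{L(t)}=\frac{4(1-\beta)(2-\beta)}{(4-\beta)^2(6-\beta)}\,t^2 .
\]
\end{example}

\end{document}
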